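\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,dsfont,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathds{1}}
\DeclareMathOperator{\core}{core}
\newenvironment{result}[1]{\begin{quote}\textbf{Result #1.}\ \itshape}{\end{quote}}

\title{Acylindrical cores and the sum over topologies\\ in 3d gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of the sum over on-shell topologies in AdS$_3$ gravity is fixed by the statistical bootstrap. Belin, Collier, Eberhardt, Liska and Post showed that crossing symmetry and typicality generate hyperbolic 3-manifolds, but not all of them. We prove that a manifold is generated if and only if a canonical piece of it, its acylindrical core, is empty. We then solve the constraints topology by topology, with exact multiplicities: a weighted sum is consistent if and only if the weight of each manifold depends only on its core. Infinitely many free weights remain even if one allows gluing along punctured surfaces of any bounded genus. One further move, the deletion of a Wilson line, generates every on-shell manifold and singles out equal weights. Finally, we show that every single-trace interaction of degree at least four in a tensor model has acylindrical Feynman diagrams.
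\end{abstract}

\section{Introduction}

There is good evidence that pure gravity in AdS$_3$ computes averages over the data of 2d conformal field theories \cite{BdB,CCHM}. In the form that we will need, the dictionary reads
\begin{equation}\label{eq:sum}
\overline{Z[\Sigma]}=\sum_{\partial M=\Sigma} w(M)\,Z_{\rm grav}[M]\,.
\end{equation}
The sum runs over on-shell topologies, and $Z_{\rm grav}=|Z_{\rm Vir}|^2$ is computed by Virasoro TQFT (VTQFT) \cite{CEZ}. We have given each topology a weight $w(M)$. The usual prescription is $w=1$. In this paper we ask how much of the function $w$ follows from the consistency of the boundary ensemble.

\paragraph{The gravitational machine.}
Belin, Collier, Eberhardt, Liska and Post \cite{BCELP} formulated a statistical bootstrap, whose main ingredients are crossing symmetry and typicality. They translated it into three moves on 3-manifolds, which they called the gravitational machine. Acting on handlebodies, the moves produce a set $\mathcal M$ of topologies that any solution must contain. They proved that the members of $\mathcal M$ are hyperbolic and, apart from the solid torus, cylindrical. They also pointed out that some cylindrical manifolds are missed, and that further solutions should arise by feeding other seeds into the machine.

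This leaves several questions, most of them raised in \cite{BCELP}. Which manifolds make up $\mathcal M$? Does summing each of them once reproduce each index contraction exactly once? What are all the solutions? And what has to be added to obtain the full sum? Our answers are as follows.
\begin{itemize}
\item \textbf{The output of the machine is determined exactly.} Cutting an on-shell manifold along disks and annuli leaves a well-defined acylindrical remainder, its core. The set $\mathcal M$ consists of the manifolds with empty core. The same invariant describes the output for arbitrary acylindrical seeds.
\item \textbf{The general solution is a function of the core.} We construct a bijection between bulk topologies and the terms of the typicality ansatz. It implies that \eqref{eq:sum} solves the bootstrap, topology by topology, if and only if $w(M)=f(\core M)$ with $f(\emptyset)=1$. The function $f$ is otherwise arbitrary.
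\item \textbf{More complicated gluings do not help.} Allow gluing along incompressible punctured surfaces of genus at most $k$, with any number of punctures. Infinitely many seeds are still needed, already for a single boundary of genus two.
\item \textbf{One more move suffices.} Deleting Wilson lines generates all on-shell manifolds without ever passing through an off-shell one. The only solution invariant under this move is $w=1$.
\item \textbf{Tensor models go beyond the machine.} A single-trace vertex of degree at least four has infinitely many acylindrical Feynman diagrams with genus-two boundary.
\end{itemize}
As in \cite{BCELP}, the sums are formal, spectral correlations are neglected and positivity is not imposed. The deletion move is a bulk rule, which we do not derive from a boundary principle.

\paragraph{Earlier work.}
The topological input goes back to Haken hierarchies \cite{Jaco} and to the characteristic submanifold of Jaco--Shalen and Johannson \cite{JS,Joh}. In group theory, the finiteness of hierarchies over cyclic subgroups is known as strong accessibility \cite{LT}, and their terminal groups have been studied in \cite{Hai,CM,HL}. Section \ref{sec:core} is a 3-manifold version of this material, and we claim no novelty for it. The bijection of section \ref{sec:boot} rests on a relative JSJ decomposition. What is new is the identification of these structures with the output of the machine and with the index structure of the ensemble, the resulting general solution, and the results on enlarged machines.

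On the physics side, the matrix-tensor model of \cite{BdBJNS} was shown in \cite{JRW} to have all 3-manifolds among its Feynman diagrams. Equal weights were conjectured there, and a test of this conjecture in the open sector was begun in \cite{JRWY}. For TQFTs with finite-dimensional state spaces, all topologies arise from handlebodies by genus reduction \cite{DS,Dym}. Our deletion move is an on-shell counterpart of that construction.

\paragraph{Plan of the paper.}
Section \ref{sec:core} introduces the core, and section \ref{sec:machine} uses it to describe the output of the machine. In section \ref{sec:boot} we solve the bootstrap. Section \ref{sec:complete} treats enlarged machines and tensor models, and section \ref{sec:disc} contains a discussion. Standard facts about 3-manifolds, labeled (T1)--(T7), are stated in appendix \ref{app}.

\section{The acylindrical core}\label{sec:core}

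\subsection{Conventions}

Our 3-manifolds are compact, oriented and possibly disconnected. Homeomorphisms preserve the orientation. Surfaces are orientable, and properly embedded unless they lie in the boundary. A surface without disk or sphere components is \emph{incompressible} if it is $\pi_1$-injective. It is \emph{essential} if in addition it is not boundary parallel. We write $M|S$ for $M$ cut along $S$.

We call $M$ \emph{on-shell} if each component is irreducible, has non-empty boundary and has no $\ZZ\times\ZZ$ in its fundamental group. By Thurston's theorem \cite{Thurston}, these are the manifolds with a convex cocompact hyperbolic metric and non-empty conformal boundary. The ball and the solid torus are the only connected examples with a boundary component of genus less than two. By (T1), cutting along a disk or an incompressible surface keeps a manifold on-shell.

We reserve the word \emph{acylindrical} for a connected on-shell manifold, other than the ball, which has incompressible boundary and no essential annulus.

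\subsection{Existence and uniqueness}

\begin{result}{1}
Every on-shell manifold $M$ can be cut into balls and acylindrical manifolds by a finite sequence of cuts along disks and incompressible annuli. Up to homeomorphism, the union $\core M$ of the acylindrical pieces does not depend on the cuts.
\end{result}
Since any cut can be taken as the first one, it follows that
\begin{equation}\label{eq:inv}
\core(M|S)=\core M\,,\qquad \core(M\sqcup M')=\core M\sqcup\core M'\,,
\end{equation}
for every disk or incompressible annulus $S$. Handlebodies have empty core.

\paragraph{Existence.}
Cut along compressing disks until none is left. This takes finitely many steps, since each cut lowers the sum of the squared genera of the boundary components. If some piece is neither a ball nor acylindrical, cut it along an essential annulus and compress again. We claim that this procedure stops, whatever choices are made.

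If not, K\"onig's lemma gives an infinite chain $N_1\supset N_2\supset\cdots$ of connected pieces with incompressible boundary, where $N_{i+1}$ is disjoint from an essential annulus $B_i\subset N_i$. Shrink each piece into the interior of the previous one. The surfaces $\partial N_i$ are then disjoint and incompressible in $M$.

Let $R_i$ be the closure of $N_i\setminus N_{i+1}$. Each component of $R_i$ meets $\partial N_{i+1}$ because $N_i$ is connected. It also meets $\partial N_i$, because every cutting surface has non-empty boundary. By (T3), there is an $i$ for which all components of $R_i$ are products. Each of them has one end on $\partial N_i$ and the other on $\partial N_{i+1}$. The annulus $B_i$ lies in such a product with its boundary on one end. By (T2) it is boundary parallel, a contradiction.

\paragraph{Acylindrical pieces avoid all cuts.}
Let $N$ be an acylindrical submanifold of the interior of $M$, with $\partial N$ incompressible in $M$. Let $S\subset M$ be a disk or an incompressible annulus. Isotope $N$ so that $S\cap\partial N$ has as few circles as possible. By (T1), no circle is contractible. A component of $S\cap N$ is therefore an incompressible annulus in $N$, and so it is parallel into $\partial N$. Pushing $\partial N$ across the product region would remove circles. Hence $S$ misses $\partial N$. Since $S$ reaches $\partial M$, it misses $N$.

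\paragraph{Uniqueness.}
We may take $M$ connected. Let $K$ and $K'$ be the unions of the acylindrical pieces left by two sequences of cuts, shrunk into the interior of $M$. Their boundaries are incompressible in $M$. Apply the previous paragraph to each cut of the second sequence. It shows that a component $N$ of $K$ can be isotoped into one of the final pieces. That piece cannot be a ball, so it is a component $N'$ of $K'$. Likewise $N'$ can be isotoped into a component $N''$ of $K$. For suitable conjugates we thus have
\begin{equation}\label{eq:chain}
\pi_1(N)\subset\pi_1(N')\subset\pi_1(N'')\,.
\end{equation}
Consider the Bass--Serre tree dual to $\partial K$. The group $\pi_1(N)$ is the stabilizer of a vertex. It fixes no adjacent edge, for otherwise $N$ would be a product by (T4) and would contain an essential annulus. So it fixes no other vertex. Since $\pi_1(N'')$ is also a vertex stabilizer, we get $N''=N$, and both inclusions in \eqref{eq:chain} are equalities. By symmetry, $N\mapsto N'$ is a bijection.

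Finally, $N$ sits in $N'$ with incompressible boundary and carries all of $\pi_1(N')$. By the normal form for amalgamated products and HNN extensions, each complementary component $Q$ meets $N$ in a single surface $T$, with $\pi_1(T)=\pi_1(Q)$. By (T4), $Q$ is a collar. Hence $N\cong N'$, which proves Result 1.

\section{What the machine generates}\label{sec:machine}

Let us recall the moves of \cite{BCELP}. A network of Wilson lines in VTQFT describes a 3-manifold together with a pants decomposition of its boundary. The curves of the decomposition are the meridians of the lines. A torus boundary carries a single such curve. The first move is disjoint union. The second is crossing, which changes the pants decomposition and the marking of the boundary. The third is cylinder surgery, which glues the boundary annuli around two meridians $m_1$ and $m_2$ to each other, with either matching of their ends. It is subject to three conditions:
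\begin{enumerate}[label=\alph*)]
\item Neither $m_1$ nor $m_2$ is contractible.
\item At least one of them is primitive, i.e.\ not a proper power in $\pi_1$.
\item If they lie in the same component, no non-trivial power of $m_1$ is conjugate to a power of $m_2$.
\end{enumerate}
It is proved in section 4.3 of \cite{BCELP} that these moves preserve irreducibility and the absence of $\ZZ\times\ZZ$ subgroups. We now determine their output.

\begin{result}{2}
Let $\mathcal N$ be any set of acylindrical manifolds. Started on $\mathcal N$ and the handlebodies of genus $g\geq1$, the machine generates precisely those on-shell manifolds without ball components whose core has all its components in $\mathcal N$. In particular, such a manifold belongs to $\mathcal M$ if and only if its core is empty.
\end{result}

One inclusion follows from \eqref{eq:inv}, because a cylinder surgery is undone by cutting along an incompressible annulus. For the other, run the procedure of section \ref{sec:core} on $M$, but stop cutting a piece once it is a handlebody. No balls are created in this way. We end with handlebodies and $\core M$, and we have to show that the machine can undo each cut.

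\paragraph{Undoing an annulus.}
Let $B$ be an incompressible annulus in an on-shell manifold $M$, with central curve $m$. Let $m_1,m_2$ be the two copies of $m$ in $M|B$. Condition a) is clear. We show that b) and c) hold automatically.

The fundamental group of the relevant component of $M$ is a discrete, torsion-free group of loxodromic isometries. The stabilizer $E$ of the axis of $m$ is therefore infinite cyclic. It contains every element that conjugates a non-trivial power of $m$ to a power of $m$. Now let the group act on the Bass--Serre tree dual to $B$. The subgroup $\langle m\rangle$ is the stabilizer of an edge $e$. It has finite index in $E$, so $E$ fixes a vertex.

Suppose that b) fails. Then $m$ has proper roots $u$ and $v$ in the stabilizers of the two ends of $e$, and neither root fixes $e$. Their fixed subtrees are disjoint, although both roots lie in $E$. This is a contradiction. Suppose that c) fails. Then $E$ contains an element $gt$, with $g$ in the vertex group and $t$ the stable letter. Such an element fixes no vertex, which is again a contradiction.

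By a) and c), the curves $m_1$ and $m_2$ are essential and non-parallel in the boundary. Crossing makes them the meridians of two distinct Wilson lines, and cylinder surgery recovers $M$. Incidentally, this argument shows that the hyperbolicity theorem of \cite{BCELP} is sharp: given a), conditions b) and c) are necessary as well as sufficient.

\paragraph{Undoing a disk.}
We must attach a 1-handle to two prescribed boundary components $\Sigma_1,\Sigma_2$ of positive genus, which may coincide. Each $\Sigma_i$ contains a simple closed curve $c_i$ that is non-contractible in the bulk. Indeed, two curves meeting once cannot both be null-homologous in the bulk.

Take a genus-two handlebody, viewed as solid tori $U_1$ and $U_2$ joined by a 1-handle. Perform cylinder surgery on $c_1$ and a longitude of $U_1$, which is primitive. This absorbs $U_1$ as a collar and leaves $U_2$ attached to $\Sigma_1$ by the handle. A longitude of $U_2$ now generates a free factor of the fundamental group. It is primitive, and none of its non-trivial powers is conjugate into the complementary factor. We may therefore glue it to $c_2$, which absorbs $U_2$. What remains is the desired 1-handle. This proves Result 2.

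\paragraph{A group-theoretic criterion.}
The fundamental group of an acylindrical manifold has no non-trivial splitting over a trivial or cyclic subgroup, since a splitting would yield an essential sphere, disk or annulus. If it occurs as a subgroup of $\pi_1(M)$, it is therefore conjugate into one of the pieces after every cut, and finally into the core. Conversely, the components of the core are $\pi_1$-injective. So a connected on-shell $M\neq B^3$ lies in $\mathcal M$ \emph{if and only if $\pi_1(M)$ contains no fundamental group of an acylindrical manifold.}

By (T7), finite covers of acylindrical manifolds are acylindrical. It follows that $\mathcal M$ is closed under finite covers and under orientable quotients by free actions of finite groups. For example, it contains all twisted $I$-bundles over closed surfaces of negative Euler characteristic.

\section{Solving the statistical bootstrap}\label{sec:boot}

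Closure under the machine is a necessary condition on the sum over topologies. For an actual solution, every index contraction must appear with the right multiplicity, and no others may appear. In this section we carry out this count.

\subsection{The constraints}

A \emph{filling} of a closed surface $\Sigma$ is an on-shell manifold with boundary identified with $\Sigma$. Fillings are taken up to homeomorphisms that are the identity on $\Sigma$. The sum \eqref{eq:sum} runs over fillings, so it includes the sum over mapping class group images. We impose the constraints topology by topology. That is, we match the terms on the two sides of each constraint individually, without using accidental linear relations among amplitudes.

\paragraph{Crossing.}
Crossing symmetry says that the weight does not depend on the marking of the boundary:
\begin{itemize}
\item[(B1)] $w(M)$ depends only on the homeomorphism type of $M$.
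\end{itemize}

\paragraph{The vacuum.}
The identity propagates through a curve of $\Sigma$ in those fillings in which the curve bounds a disk $D$. This disk is unique up to isotopy, so these fillings are in bijection with the fillings of the pinched surface. The rule $C_{ij\id}=\delta_{ij}$ and the normalization of the vacuum then give
\begin{itemize}
\item[(B2)] $w(M|D)=w(M)$, $\ w(M\sqcup B^3)=w(M)$ and $w(\emptyset)=1$.
\end{itemize}
In particular, solid tori have weight one. The mean spectral density is thus the Maloney--Witten--Keller density \cite{MW,KM}. Its non-vacuum part is
\begin{equation}\label{eq:MWK}
\rho'_{\rm MWK}(P,\bar P)=\sum_{s}\big|\mathbb K^{s}_{\id P}\big|^2\,.
\end{equation}
Here $\mathbb K^s$ is the modular kernel of the solid torus with contractible slope $s$, and the sum omits the slope of the spatial circle. As usual, $|\cdot|^2$ is the product of left- and right-movers.

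\paragraph{Typicality.}
For heavy operators, typicality states that a moment of OPE coefficients is a sum over pairings $\sigma$ of their indices, with smooth coefficients $\mathrm{sgn}(\sigma)\,\mathcal G_\sigma$ \cite{BCELP}. In a partition function the indices are contracted according to a second pairing $\sigma_0$, given by the edges of the channel. The two pairings combine into cycles $\ell$, which we call \emph{index loops}. Each index loop is summed once with the mean density. Hence the heavy part of the moment must take the form
\begin{equation}\label{eq:typ}
\overline{\prod_{e}\rho_e\prod_v C_v}=\sum_{\sigma}\mathrm{sgn}(\sigma)\,\mathcal G_\sigma\prod_{\ell}\rho'_{\rm MWK}(P_\ell,\bar P_\ell)\,|\delta_\ell|^2\,.
\end{equation}
If $n_\ell$ edges of the channel lie on $\ell$, then $\delta_\ell$ is the product of the $n_\ell-1$ delta functions that equate their momenta. The essential point is that $\mathcal G_\sigma$ does not depend on $\sigma_0$. To turn \eqref{eq:typ} into a condition on $w$, we need to find the same structure in the bulk.

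\subsection{Index loops are solid tori}

Let $Y$ be a disjoint union of oriented pairs of pants, one for each OPE coefficient. Its boundary circles, the \emph{cuffs}, represent the indices. A pairing $\sigma_0$ defines a closed surface $\Sigma=Y\cup A$, where $A$ has one annulus for each pair. We call a filling of $\Sigma$ \emph{heavy} if no cuff is contractible in it.

A \emph{skeleton} is an on-shell manifold $X$ with $\partial X=Y\cup F$, where $F$ is a union of incompressible annuli, such that
\begin{equation}\label{eq:skel}
\text{every incompressible annulus in $X$ with boundary in $F$ is parallel into $F$.}
\end{equation}
Skeleta are taken up to homeomorphisms that are the identity on $Y$. In VTQFT language, a skeleton is a network that admits no non-trivial cut along a twice-punctured sphere. The annuli $F$ define a pairing $\sigma(X)$ of the cuffs. For example, if $Y$ consists of two pairs of pants, the product of a pair of pants with an interval gives six skeleta. They are the six Gaussian contractions.

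Given $X$ and $\sigma_0$, the annuli $F\cup A$ close up into tori $T_\ell$, one for each index loop of $\sigma(X)$ and $\sigma_0$. On each $T_\ell$, choose a slope $s_\ell$ different from that of the cuffs. Let $V_\ell$ be the solid torus with boundary $T_\ell$ in which $s_\ell$ is contractible, and set
\begin{equation}\label{eq:MXs}
M_{\sigma_0}(X,s)=X\cup_F V\,,\qquad V=\bigsqcup_\ell V_\ell\,.
\end{equation}
The boundary of this manifold is $Y\cup A=\Sigma$.

\begin{result}{3}
For every $\sigma_0$, the map $(X,s)\mapsto M_{\sigma_0}(X,s)$ is a bijection from skeleta with a choice of slopes onto heavy fillings of $\Sigma$.
\end{result}

\paragraph{The image is on-shell.}
By the choice of slopes, $F$ is incompressible in $V$ as well as in $X$. By (T1), $M=M_{\sigma_0}(X,s)$ is irreducible and no cuff is contractible in it. We will use the following observation three times:
\begin{itemize}
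\item[($*$)] Let $S\subset M$ be an incompressible torus, or a union of incompressible annuli with boundary in the interior of $A$. Then $S$ can be made disjoint from $F$ by an isotopy fixed on $\partial M$.
\end{itemize}
To see this, minimize the number of circles in $S\cap F$. None is contractible, by (T1). If there are any circles, some component of $S\cap X$ is an incompressible annulus with boundary in $F$. By \eqref{eq:skel} it can be pushed into $V$, which lowers the number of circles. This proves ($*$).

An incompressible torus could thus be moved into $X$ or $V$, and neither contains one. By (T5), $M$ is on-shell.

\paragraph{Every heavy filling arises.}
Let $M$ be a heavy filling. A \emph{frame} is a union $V$ of disjoint solid tori in $M$, each meeting $\partial M$, with $V\cap\partial M=A$. A collar of $A$ is a frame. For any frame, the cuffs are non-contractible in $V$, so $V$ is Seifert fibered with the cuffs as fibers. Its frontier $F$ consists of incompressible annuli, and the closure $X$ of $M\setminus V$ is on-shell.

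Choose a frame with as few components as possible. Among these, choose one with as many exceptional fibers as possible; there is at most one per component. We claim that $X$ is a skeleton, which exhibits $M$ in the form \eqref{eq:MXs}.

Suppose that an annulus $B\subset X$ violates \eqref{eq:skel}. Its ends are fibers. Let $W$ be the union of a neighborhood of $B$ with the components of $V$ that it touches. Then $W$ is Seifert fibered, and there are two cases.

In the first case, the frontier of $W$ consists of annuli. They are incompressible, so $W$ is on-shell. By (T5), $W$ is a solid torus, fibered over a disk. The two ends of $B$ must then lie on different components of $V$. Replacing these by $W$ gives a frame with fewer components, a contradiction.

In the second case, the frontier of $W$ contains a torus $T$. This happens only if $\partial B$ bounds an annulus $B'$ in $F$. Then $T$ is a copy of $B\cup B'$, and it is the only closed component of the frontier. The torus $T$ is compressible in $M$ and contains a non-contractible curve, so by (T5) it bounds a solid torus $U$. The manifold $W$ and the other components of $V$ all reach $\partial M$, so they lie outside $U$. The fibers wind at least twice around $U$, since otherwise $B$ would be parallel to $B'$. Hence the fibration extends over $U$ with an exceptional fiber. The frontier of $W\cup U$ consists of annuli, so as before $W\cup U$ is a solid torus. Using it in place of the component of $V$ that it contains gives a frame with the same number of components and one more exceptional fiber. This is again a contradiction.

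\paragraph{The skeleton is unique.}
Suppose that $M=X\cup_FV=X'\cup_{F'}V'$ are two such presentations of the same filling. Shrink $V'$ slightly to $V''$, which meets $\partial M$ in narrower annuli inside $A$. The closure $X''$ of $M\setminus V''$ is a copy of the skeleton $X'$. Its boundary annuli $\widehat F$ are the closure of $\partial X''\setminus Y$, and $F'$ is a parallel copy of $\widehat F$.

By ($*$), we can isotope $V'$ and $V''$ together so that the frontier of $V''$ lies in $V$. Each component of $X$ contains a pair of pants, which lies outside $V''$. Hence $X\subset X''$. The components of $F$ are now incompressible annuli in $X''$ with $\partial F=\partial\widehat F$. By \eqref{eq:skel}, each is parallel to the component of $\widehat F$ with the same boundary. The product regions are disjoint, since each contains only two cuffs. Thus $F$ and $F'$ are both parallel copies of $\widehat F$. An isotopy fixed on $\partial M$ carries one to the other, and so it carries $X$ to $X'$ and $V$ to $V'$.

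\paragraph{The slopes are unique.}
Suppose that $M_{\sigma_0}(X,s)$ and $M_{\sigma_0}(X,s')$ are the same filling. By the previous paragraph, they are related by a homeomorphism $h$ that preserves $X$ and is the identity on $Y\cup A$. On $\partial X$, the map $h$ is a product of Dehn twists about the annuli of $F$. Their central curves do not bound disks in $X$, and by \eqref{eq:skel} no two of them cobound an incompressible annulus. By (T6), all the twists are trivial. So $h$ is isotopic to the identity on each $T_\ell$, and $s=s'$. This completes the proof of Result 3.

\subsection{The general solution}

\paragraph{Amplitudes.}
We use the following VTQFT rules from sections 3.3, 4.1 and 4.2 of \cite{BCELP}. A heavy filling contributes $|\rho^{\mathcal C}Z_{\rm Vir}|^2$ to the left-hand side of \eqref{eq:typ}, where $\rho^{\mathcal C}=\prod_e\rho_0(P_e)\prod_vC_0$. Here $\rho_0$ is the Cardy density and $C_0$ is the universal OPE function. A cylinder surgery multiplies $Z_{\rm Vir}$ by $\delta(P_1-P_2)/\rho_0(P_1)$. A Dehn surgery around a Wilson line multiplies it by $\mathbb K^s_{\id P}/\rho_0(P)$.

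The solid torus $V_\ell$ is built from the collars of $n_\ell$ annuli of $F$ by $n_\ell-1$ cylinder surgeries and one Dehn surgery. The resulting $n_\ell$ inverse factors of $\rho_0$ cancel those in $\rho^{\mathcal C}$. We obtain
\begin{equation}\label{eq:amp}
\rho^{\mathcal C}\,Z_{\rm Vir}[M_{\sigma_0}(X,s)]=\mathcal A_X\prod_\ell\mathbb K^{s_\ell}_{\id P_\ell}\,\delta_\ell\,,\qquad \mathcal A_X=Z_{\rm Vir}[X]\prod_vC_0\,.
\end{equation}
We have framed all annuli by arcs between fixed marked points on the cuffs. Other arcs change the amplitudes by powers of $\mathrm e^{2\pi i h}$, which drop out of $|\cdot|^2$ at integer spin.

By Result 3, the bulk sum contains exactly one term \eqref{eq:amp} for each pair $(X,s)$. Compare this with \eqref{eq:typ}, using \eqref{eq:MWK}. The two agree term by term precisely when
\begin{itemize}
\item[(B3)] for each skeleton $X$, the weight $w(M_{\sigma_0}(X,s))$ is independent of $\sigma_0$ and $s$.
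\end{itemize}
For $\sigma_0=\sigma(X)$ and slopes meeting the cuffs once, $V$ is a collar. So the common value in (B3) is $w(X)$, and the smooth functions in the ansatz are
\begin{equation}\label{eq:G}
\mathrm{sgn}(\sigma)\,\mathcal G_\sigma=\sum_{X:\ \sigma(X)=\sigma}w(X)\,|\mathcal A_X|^2\,.
\end{equation}
We can now state the main result.

\begin{result}{4}
A weight $w$ satisfies \textup{(B1)--(B3)} if and only if
\[
w(M)=f(\core M)\,,
\]
where $f$ is a function on finite disjoint unions of acylindrical manifolds, up to homeomorphism, with $f(\emptyset)=1$.
\end{result}

\paragraph{Every function of the core is a solution.}
Conditions (B1) and (B2) follow from \eqref{eq:inv}. Cutting $M_{\sigma_0}(X,s)$ along $F$ gives $X$ and some solid tori. Its core is therefore that of $X$, which gives (B3).

\paragraph{There are no other solutions.}
Run the procedure of section \ref{sec:core}, discarding balls as they appear. By (B2), it suffices to show that $w$ is unchanged by the cuts along annuli. Just before such a cut, the manifold $M$ has incompressible boundary, with all components of genus at least two. It is thus a heavy filling in every channel.

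Let $B$ be the annulus. Choose a channel in which $\partial B$ lies in the interior of $A$. If the two ends are parallel, we place them in the same component of $A$. By Result 3 we have $M=M_{\sigma_0}(X,s)$, and by ($*$) we may assume that $B\subset V$. The annulus cuts one component of $V$ into two solid tori. A solid torus that contains no annulus of $F$ is a separate component of $M|B$, and it does not affect the weight. The remaining solid tori attach to $X$ along $F$ exactly as in \eqref{eq:MXs}, for some new pairing $\sigma_0'$ and slopes $s'$. Hence
\begin{equation}
w(M|B)=w\big(M_{\sigma_0'}(X,s')\big)=w(X)=w(M)\,.
\end{equation}
We conclude that $w(M)=w(\core M)$, which proves Result 4.

\paragraph{Free couplings.}
One usually also requires $w(M\sqcup M')=w(M)\,w(M')$, so that connected topologies compute cumulants. The general solution then becomes
\begin{equation}\label{eq:lambda}
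w(M)=\prod_{N\subset\core M}\lambda_N\,,
\end{equation}
where the product runs over components. There is one free coupling $\lambda_N$ for each acylindrical manifold. Setting all couplings to zero gives the sum over $\mathcal M$, with each filling counted once. Setting them all to one gives the full on-shell sum. Both are therefore solutions, and a topology has the same weight in all solutions exactly when its core is empty.

\section{Completing the machine}\label{sec:complete}

\subsection{More complicated gluings are not sufficient}

A natural enlargement, suggested in \cite{BCELP}, is to glue along 3-punctured spheres or more complicated surfaces. We consider a generous version of this idea. Fix $k\geq0$, and call a connected incompressible surface \emph{allowed} if it has genus at most $k$ and non-empty boundary. The enlarged machine may cut or glue along disks and allowed surfaces whenever the result is on-shell.

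We call an acylindrical manifold \emph{$k$-rigid} if all its allowed surfaces are boundary parallel. The proof of Result 1 goes through word for word with allowed surfaces in place of annuli. The only properties used are that annuli are allowed, and that a subsurface of an allowed surface cut out by non-contractible circles is again allowed. So every on-shell manifold has a well-defined $k$-rigid core, which the enlarged machine cannot change.

\begin{result}{5}
For every $k\geq0$ and $g\geq2$, there are infinitely many $k$-rigid manifolds with connected boundary of genus $g$. Consequently, the enlarged machine misses infinitely many on-shell manifolds with this boundary when it is started on the handlebodies and any finite set of further seeds.
\end{result}

The second statement follows from the first, because the $k$-rigid cores of the seeds have only finitely many components. Likewise, infinitely many couplings remain free if $w$ is required to be invariant under the enlarged machine. To prove the first statement we use manifolds with wide collars, of the kind considered in \cite{KentMinsky}.

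\paragraph{Wide collars.}
Let $N_0$ be a compact hyperbolic manifold with connected geodesic boundary $\Sigma$ of genus $g$. Such manifolds exist for all $g\geq2$ \cite{PZ}. Its double is a closed hyperbolic manifold, in whose fundamental group the subgroup $\pi_1(\Sigma)$ is separable \cite{Long}. By Scott's criterion \cite{Scott}, for any $d>0$ the double has a finite cover in which $\Sigma$ lifts isometrically, with an embedded collar of depth $d$ on both sides.

Cut this cover along the lift. If it falls into two pieces, keep one. Otherwise, close off one of the two boundary components with $N_0$ or its mirror image. In either case we get a manifold $N_d$ whose geodesic boundary is isometric to $\Sigma$ and has an embedded collar of depth $d$. Distinct boundary planes of its universal cover are at least $2d$ apart. By (T7), $N_d$ is acylindrical. Its volume diverges with $d$, so infinitely many topologies occur.

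\paragraph{An area bound.}
Suppose that $N_d$ contains an allowed surface that is not boundary parallel. Perform boundary compressions on it for as long as possible. If only disks remained, they could be pushed into a collar of the boundary. The original surface could then be isotoped into that collar and would be boundary parallel by (T2). So we obtain an allowed surface $S$ that is also $\partial$-incompressible. It is not an annulus, so $\chi(S)<0$. Let $n\geq1$ be its number of boundary circles.

Straighten $S$ to a pleated surface with geodesic boundary \cite{Notes}. This gives $S$ a hyperbolic metric, together with an equivariant 1-Lipschitz map from its universal cover to $\mathbb H^3$. Each boundary line is mapped isometrically into a boundary plane. Since $S$ is $\partial$-incompressible, distinct lines go to distinct planes. They are therefore at least $2d$ apart, so $\partial S$ has an embedded collar of depth $d$ in $S$. Comparing the area of this collar with that of $S$ gives
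\begin{equation}
n\,\mathrm{sys}(\Sigma)\sinh d\ \leq\ 2\pi\,(2k-2+n)\ <\ 2\pi\,(2k+1)\,n\,,
\end{equation}
where $\mathrm{sys}(\Sigma)$ is the length of the shortest closed geodesic on $\Sigma$. The number of punctures drops out. Thus $N_d$ is $k$-rigid as soon as $\mathrm{sys}(\Sigma)\sinh d\geq2\pi(2k+1)$, which proves Result 5.

The bound on the genus cannot be removed. With surfaces of arbitrary genus, a Haken hierarchy cuts every on-shell manifold into balls \cite{Jaco}.

\subsection{Deleting a Wilson line}

Consider instead a fourth move of a different kind. We delete a Wilson line, which means attaching a 2-handle along its meridian, provided that the result is on-shell. This is the bulk form of genus reduction. Every connected 3-manifold with boundary arises from a handlebody by attaching 2-handles, but for use in VTQFT it is important that the intermediate manifolds be on-shell. This can always be arranged.

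\begin{result}{6}
Every acylindrical manifold is obtained from a handlebody by a sequence of line deletions in which all intermediate manifolds are on-shell. The machine with this fourth move generates every on-shell manifold without ball components. The only solution of \textup{(B1)--(B3)} that is invariant under the move is $w=1$.
\end{result}

The last two statements follow from the first by Results 2 and 4, applied to one component of the core at a time. For the first, we adapt the familiar fact that drilling out geodesics preserves hyperbolicity \cite{Sakai}.

\paragraph{Choosing the lines.}
Give the acylindrical manifold $N$ its metric with geodesic boundary. By Kojima's theorem \cite{Kojima}, $N$ decomposes into finitely many truncated convex polyhedra. The internal edges $t_1,\dots,t_n$ are disjoint embedded geodesic arcs, orthogonal to $\partial N$ at both ends. Let $N^{(j)}$ be $N$ with thin neighborhoods of $t_1,\dots,t_j$ removed. Then $N^{(n)}$ is a thickening of the dual graph, so it is a handlebody. Deleting the line $t_j$ turns $N^{(j)}$ into $N^{(j-1)}$. It remains to show that each $N^{(j)}$ is on-shell.

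\paragraph{Irreducible.}
A sphere in $N^{(j)}$ bounds a ball in $N$. The arcs miss the sphere and reach $\partial N$, so they miss the ball.

\paragraph{Atoroidal.}
A torus $T\subset N^{(j)}$ is compressible in $N$. By (T5), it bounds a solid torus or lies in a ball. In the first case the arcs miss the solid torus, so $T$ is compressible in $N^{(j)}$.

In the second case, $T$ lifts to the universal cover $\widetilde N\subset\mathbb H^3$. Extend all lifts of $t_1,\dots,t_j$ to complete geodesics. They leave $\widetilde N$ orthogonally, so they remain disjoint and locally finite. Moreover, the nearest-point projection retracts the complement of these geodesics onto the complement of the arcs in $\widetilde N$.

Take a large generic round ball that contains the lift of $T$. On each geodesic, the distance from the center has a single critical point. The geodesics therefore meet the ball in a trivial tangle, whose complement has free fundamental group. Some non-trivial element of $\pi_1(T)$ dies in this complement. By the retraction, it also dies in $N^{(j)}$. Hence $N^{(j)}$ contains no incompressible torus, and (T5) completes the proof of Result 6.

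\subsection{Tensor models}

It was asked in \cite{BCELP} whether the mere existence of a tensor model forces Feynman diagrams outside $\mathcal M$. We answer this for models with Feynman rules of the type described in \cite{BdBJNS,JRW}. An interaction vertex is a skeleton, whose pairs of pants are its legs. The propagator glues two legs with any of the six matchings of cuffs. A closed index line becomes a torus boundary, which is summed with \eqref{eq:MWK} and hence Dehn filled along every slope other than the cuff. The vertex is single-trace if $\partial X$ is connected. The tetrahedral $6j$ vertex is the basic example.

\begin{result}{7}
Let $X$ be a skeleton with connected boundary and at least four legs. The Feynman diagrams with two external legs built from $X$ alone include infinitely many acylindrical manifolds with genus-two boundary.
\end{result}

\paragraph{Geometry of the vertex.}
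By \eqref{eq:skel} and the annulus theorem, $(X,F)$ is a pared manifold. Thurston's uniformization theorem \cite{Morgan} gives a geometrically finite structure with cusps along $F$. The boundary of its convex core consists of thrice-punctured spheres, which are totally geodesic. The convex core is three-dimensional, because a Fuchsian structure would have only two legs.

Choose disjoint cusp neighborhoods whose boundaries are flat annuli of a common small circumference. Let $\epsilon>0$ be the least width of these annuli. Every matching of cuffs is realized by an isometry of thrice-punctured spheres. So the metrics and cusp neighborhoods fit together in any diagram.

\paragraph{Long index lines.}
Some leg of $X$ is not joined to itself by an annulus of $F$. Otherwise the connected trivalent graph of $X$ would be a dumbbell, with only two vertices. Call this leg the root. Start with one copy of $X$, and glue the root of a new copy to each of its other legs. Continue until there are $L$ generations. An index line that enters at the free root moves outward at every step, so it crosses $L$ annuli.

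Take two such trees and glue their leaves together in pairs. The resulting diagram $X_L$ has the two free roots as its external legs. It has three annular cusps, each of width at least $L\epsilon$, and possibly some torus cusps. Take $L\epsilon\geq2\pi$, and fill the torus cusps along slopes of length at least $4\pi$. This gives a manifold $N$ with genus-two boundary.

\paragraph{The diagram is acylindrical.}
Double $X_L$ along its two external legs to obtain a finite-volume hyperbolic manifold $DX_L$. The double $DN$ of $N$ along its whole boundary is a Dehn filling of $DX_L$. On a doubled annular cusp, the filling slope crosses the annulus twice, so its length is at least $2L\epsilon\geq4\pi$.

We now use Theorem 1.1 of \cite{FKP}. It states that a filling along slopes of length at least $\ell>2\pi$, measured on disjoint cusp neighborhoods, is hyperbolic, with volume at least $(1-(2\pi/\ell)^2)^{3/2}$ times the original one. Thus $DN$ is hyperbolic, and
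\begin{equation}
\mathrm{vol}(DN)\geq(3/4)^{3/2}\,\mathrm{vol}(DX_L)\,.
\end{equation}
By (T7), $N$ is acylindrical. The right-hand side diverges with $L$, so infinitely many topologies occur. This proves Result 7.

\section{Discussion}\label{sec:disc}

We have shown that a single invariant, the acylindrical core, controls both the output of the gravitational machine and the freedom left by the statistical bootstrap. We close with the limits of this statement.

\paragraph{Topologies and amplitudes.}
Result 4 classifies the solutions that hold topology by topology. Distinct manifolds may have linearly dependent amplitudes, so distinct functions $f$ need not define distinct ensembles. Such relations cannot invalidate any of the solutions we found, but they could allow other ways of writing them. We have also not addressed the convergence of \eqref{eq:sum} or \eqref{eq:G}.

\paragraph{Equal weights.}
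Crossing and typicality place no condition on the couplings in \eqref{eq:lambda}. A term-by-term derivation of equal weights, as conjectured for the model of \cite{JRW}, must therefore use further input, such as the specific form of its potential. Result 7 shows that acylindrical diagrams are present in any such model. It does not exclude cancellations between diagrams at special values of the couplings. Result 6 identifies a local rule that would suffice, and deriving it from the boundary remains open.

\paragraph{Positivity and off-shell topologies.}
We have not imposed the moment problem, and we have left out the off-shell manifolds needed for spectral correlations. Whether these fix the on-shell sum is now a question about an explicit list of numbers: do they force $\lambda_N=1$ for every acylindrical $N$?

\appendix
\section{Facts about 3-manifolds}\label{app}

Unless another source is given, the following can be found in \cite{Jaco,Hempel}.
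\begin{enumerate}[label=(T\arabic*)]
\item Let $S$ be a disk or an incompressible surface in $M$. Then $M$ is irreducible if and only if $M|S$ is, and the components of $M|S$ are $\pi_1$-injective. In an irreducible manifold, contractible circles of intersection between two such surfaces can be removed by an isotopy that creates no new intersections.
\item Let $T$ be a closed surface of positive genus. A connected incompressible surface in $T\times[0,1]$ whose non-empty boundary lies in $T\times\{0\}$ is parallel into $T\times\{0\}$ \cite{Waldhausen}.
\item (Kneser--Haken finiteness.) For each compact irreducible $M$ there is a number $h$ such that, for any closed incompressible surface $S\subset M$, all but at most $h$ components of $M|S$ are products of a closed surface with an interval.
\item Let $Q$ be connected and irreducible, and let $T$ be a boundary component of positive genus. If $\pi_1(T)\to\pi_1(Q)$ is an isomorphism, then $Q\cong T\times[0,1]$.
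\item A compressible torus in an irreducible manifold bounds a solid torus or lies in a ball. A connected irreducible manifold with non-empty boundary has $\ZZ\times\ZZ$ in its fundamental group if and only if it contains an embedded incompressible torus. A connected Seifert fibered manifold with non-empty boundary and no such subgroup is a solid torus, fibered over a disk with at most one exceptional fiber.
\item Suppose that a homeomorphism of $M$ restricts on $\partial M$ to a product of non-zero powers of Dehn twists about disjoint, essential, pairwise non-parallel curves. Then each of these curves bounds a disk in $M$, or cobounds an incompressible annulus with another of the curves \cite{McC}.
\item For a connected compact manifold $N$ with non-empty boundary, the following are equivalent: $N$ is acylindrical in the sense of section \ref{sec:core}; $N$ has a hyperbolic metric with totally geodesic boundary; the double of $N$ is a closed hyperbolic manifold \cite{Thurston,Morgan}.
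\end{enumerate}

\end{document}
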